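# The regulator of a closed manifold: Bunke's index conjecture, torsion and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a closed manifold $X$ and $d>\dim X$, Bunke defined a regulator $\sigma_d:K_d(C^\infty(X))\to KU^{-d-1}(X;\mathbb C/\mathbb Z)$. He conjectured that it computes the Connes–Karoubi character of a Dirac operator, and proved this on topologically trivial classes. We prove the conjecture in full and extend it to all $d$-summable Fredholm modules, for every $d>\dim X$. We show that $\sigma_d$ is an isomorphism on torsion, and we determine its kernel and cokernel as abstract groups. We also compute the image of $K_d(C^\infty(X))$ in topological K-theory for every $d\ge1$.

## 1. Introduction

Throughout, $X$ is a nonempty closed smooth manifold, $A=C^\infty(X)$ is its algebra of complex-valued smooth functions, and $d\geq 1$. Put
$$G_d=KU^{-d-1}(X;\mathbb C/\mathbb Z).$$
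For $d>\dim X$, Bunke [B] constructed a natural homomorphism $\sigma_d:K_d(A)\to G_d$. He writes the target with connective K-theory $ku$, which gives the same group in these degrees.

A $d$-summable Fredholm module $F$ over $A$, always taken of parity $d-1$, has a class $[F]\in KU_{d-1}(X)$. It also has a multiplicative character $\delta_F:K_d(A)\to\mathbb C/\mathbb Z$, defined by Connes and Karoubi [CK]. We write
$$\langle-,-\rangle:G_d\times KU_{d-1}(X)\to\mathbb C/\mathbb Z$$
for the Kronecker pairing.

### Previous results

* Bunke conjectured that $\delta_F=\langle\sigma_d(-),[F]\rangle$ when $\dim X=d-1$ is odd and $F$ comes from a Dirac operator. He proved this on classes that vanish in topological K-theory [B, §1]. We know of no later extension.
* Kaad computed $\delta_F$ on products of exponentials [Ka1] and proved its invariance under stable $d$-summable perturbations [Ka2]. Perrot constructed the corresponding direct images in multiplicative K-theory [P].
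* For a point, $\sigma_d$ is an isomorphism on torsion by Suslin's theorem [S]. For general $X$, Bunke left open the kernel and the cokernel. He also asked whether topologically nontrivial classes exist when $d>\dim X$.
* Karoubi showed that the image of $K_d(A)$ in $KU^{-d}(X)$ has rank at least $\dim H^d(X;\mathbb Q)$ if $d$ is odd, or if $X$ is oriented of dimension $d$ ([K, A.4.6], as quoted in [B, §1]). The image for $d\le2$ is classical; compare [M, §7].

### New results

**Theorem A.** *Let $d>\dim X$, and let $F$ be any $d$-summable Fredholm module over $A$. Then*
$$\delta_F(x)=\langle\sigma_d(x),[F]\rangle\qquad\text{for all }x\in K_d(A).$$
*In particular, Bunke's conjecture holds.*

The Chern character identifies $KU^{-d-1}(X)\otimes\mathbb C$ with the complex cohomology of parity $d-1$. Let $T\subset G_d$ be the image of the summand $H^{d-1}(X;\mathbb C)$. Thus $T=0$ if $d>\dim X+1$.

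**Theorem B.** *Let $d>\dim X$.*

1. *The kernel and cokernel of $\sigma_d$ are $\mathbb Q$-vector spaces, and $\sigma_d$ restricts to an isomorphism*
$$K_d(A)_{\rm tors}\cong KU^{-d-1}(X;\mathbb Q/\mathbb Z).$$
2. *The image of $\sigma_d$ contains $T$, and $\operatorname{im}(\sigma_d)/T$ is countable.*
3. *The map $\sigma_d$ is surjective if and only if $H^{d-1-2k}(X;\mathbb Q)=0$ for all $k\ge1$. Otherwise its cokernel has dimension $2^{\aleph_0}$. Its kernel is zero for $d=1$ and has dimension $2^{\aleph_0}$ for $d\ge2$.*

**Corollary C.** *Let $d>\dim X$, and let $F,F'$ range over $d$-summable Fredholm modules.*

1. *$\delta_F=\delta_{F'}$ if and only if $[F]=[F']$ in integral K-homology.*
2. *$\ker\sigma_d=\bigcap_F\ker\delta_F$.*
3. *If $\operatorname{ch}[F]$ has a nonzero component in $H_{d-1}(X;\mathbb Q)$, then $\delta_F$ is surjective. Otherwise its image is countable.*

**Theorem D.** *For every $d\ge1$, the image of $K_d(A)\to KU^{-d}(X)$ is*
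$$\{y:\operatorname{ch}(y)\in H^{\ge d}(X;\mathbb Q)\}.$$
*For $d>\dim X$ this is the whole torsion subgroup of $KU^{-d}(X)$.*

So the classes not covered by Bunke's theorem do occur. Section 7 gives an example.

## 2. The regulator and multiplicative K-theory

### 2.1 Standard facts

We work in the $\infty$-category of spectra. We write $E\Lambda$ for the smash product of $E$ with the Moore spectrum of an abelian group $\Lambda$. Complexes are regarded as spectra, with $\pi_k=H^{-k}$.

For a unital complex Fréchet algebra $B$, let $K(B)$ be its connective algebraic K-theory, and put
$$K^{\rm top}(B)=|K(C^\infty(\Delta^\bullet,B))|,\qquad K^{\rm rel}(B)=\operatorname{fib}\big(K(B)\to K^{\rm top}(B)\big).$$
Let $HC$, $HN$, $HP$ denote continuous cyclic, negative cyclic and periodic cyclic homology. There is a fibre sequence $\Sigma HC\to HN\to HP$. All these functors preserve finite products. Hence they are functorial for nonunital continuous homomorphisms $B\to B'$, through the associated unital map $B\times\mathbb C\to B'$.

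We use the following facts; see [B, §§2.1–2.3, 3.3], [CK, §3] and [CT, §4].

**(F1)** The presheaf $M\mapsto K^{\rm top}(C^\infty(M,B))$ on manifolds is the universal homotopy invariant presheaf under $M\mapsto K(C^\infty(M,B))$. Since $HP$ is homotopy invariant, the Goodwillie–Jones character $\operatorname{ch}^-$ gives a natural commutative square
$$\begin{array}{ccc}K(B)&\xrightarrow{\ \operatorname{ch}^-\ }&HN(B)\\ \downarrow&&\downarrow\\ K^{\rm top}(B)&\xrightarrow{\ \operatorname{ch}\ }&HP(B).\end{array}\tag{1}$$
The map of vertical fibres is $\operatorname{ch}^{\rm rel}:K^{\rm rel}(B)\to\Sigma HC(B)$.

**(F2)** For Banach algebras and for $A$, the spectrum $K^{\rm top}$ is the usual connective topological K-theory. In particular $K_0=K_0^{\rm top}$. There is a map $\gamma:K^{\rm top}(C^\infty(M))\to ku^M$, natural in the manifold $M$. For compact $M$ it is the usual isomorphism on $\pi_k$, $k\ge0$.

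**(F3)** Let $W=(W^0\to\dots\to W^n)$ be a commutative differential graded Fréchet algebra. The formula
$$a_0\otimes\dots\otimes a_k\mapsto \tfrac1{k!}\,a_0\,\mathrm da_1\cdots\mathrm da_k$$
gives compatible natural $\mathbb C$-linear maps
$$HN(W^0)\to\prod_pW^{\ge p}[2p],\qquad HP(W^0)\to\prod_pW[2p].$$
For $W=\Omega(X)$ these are equivalences [C]. With the usual powers of $2\pi i$ inserted, they identify $\operatorname{ch}$ with the ordinary Chern character.

The group $H^{2p-k}(\Omega^{\ge p}(X))$ can be nonzero only if $p\le 2p-k\le\dim X$, which forces $2p-k\ge k$. Therefore
$$HN_k(A)=0\ \text{ for }k>\dim X,\qquad \operatorname{im}\big(HN_k(A)\to HP_k(A)\big)\subset H^{\ge k}(X;\mathbb C).\tag{2}$$

### 2.2 A natural map from $\mathbb C/\mathbb Z$-theory

Consider a diagram of spectra $E\xrightarrow{c}P\leftarrow N$ in which $P$ is an $H\mathbb C$-module. Put $L=\operatorname{fib}(N\to P)$, and let $s:\pi_{k+1}P\to\pi_kL$ be the boundary map. There is an exact sequence
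$$\pi_{d+1}E\xrightarrow{sc}\pi_dL\xrightarrow{a}\pi_d(E\times_PN)\to\pi_dE\xrightarrow{sc}\pi_{d-1}L.\tag{3}$$

The map $c$ extends canonically to a linear map $c_{\mathbb C}:E\mathbb C\to P$. This gives a map of diagrams
$$(E\to E\mathbb C\leftarrow0)\longrightarrow(E\to P\leftarrow N).$$
The pullback of the first diagram is $\Sigma^{-1}E\mathbb C/\mathbb Z$. We choose the sign of this identification so that its map $as$ is reduction mod $\mathbb Z$. We obtain a homomorphism
$$\kappa:\pi_{d+1}(E\mathbb C/\mathbb Z)\to\pi_d(E\times_PN),\qquad \kappa(w\bmod\mathbb Z)=a\,s\,c_{\mathbb C}(w),\tag{4}$$
where $w\in\pi_{d+1}(E)\otimes\mathbb C$. It is natural for maps of diagrams that are linear on $P$.

**Lemma 2.1.** *Suppose $c_{\mathbb C}$ is bijective on $\pi_d$ and $\pi_{d+1}$. Then the image of $\kappa$ is the kernel of $\pi_d(E\times_PN)\to\pi_dN$. If also $\pi_dN=\pi_{d+1}N=0$, then $\kappa$ is bijective.*

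*Proof.* By the five lemma, $\pi_{d+1}(E\mathbb C/\mathbb Z)\to\pi_d\operatorname{fib}(c)$ is bijective. Now use the fibre sequence $\operatorname{fib}(c)\to E\times_PN\to N$. ∎

Following Karoubi [K], define multiplicative K-theory by
$$MK(B)=K^{\rm top}(B)\times_{HP(B)}HN(B).$$
Square (1) and construction (4) give maps, natural in every Fréchet algebra $B$,
$$K_d(B)\xrightarrow{\ \mu\ }MK_d(B)\xleftarrow{\ \kappa\ }K^{\rm top}_{d+1}(B;\mathbb C/\mathbb Z).$$
If $\partial:K_d^{\rm rel}(B)\to K_d(B)$ is the canonical map, then
$$\mu\circ\partial=a\circ\operatorname{ch}^{\rm rel}.\tag{5}$$

### 2.3 Bunke's regulator

Use $\gamma$ to identify $K^{\rm top}_{d+1}(A;\mathbb C/\mathbb Z)$ with $G_d$.

**Proposition 2.2.** *For $d>\dim X$, the map $\kappa:G_d\to MK_d(A)$ is bijective, and $\mu=\kappa\circ\sigma_d$.*

*Proof.* Bijectivity follows from Lemma 2.1, (F2), (F3) and (2).

Recall the construction in [B, §§2.4–2.5]. Put $DD^-=\prod_p\Omega^{\ge p}[2p]$ and $DD^{\rm per}=\prod_p\Omega[2p]$. Bunke uses a commutative square of presheaves in $M$,
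$$\begin{array}{ccc}K(C^\infty(M\times X))&\longrightarrow&DD^-(M\times X)\\ \downarrow&&\downarrow\\ ku^{M\times X}&\longrightarrow&DD^{\rm per}(M\times X).\end{array}\tag{6}$$
Its top arrow is $\operatorname{ch}^-$ followed by the map of (F3). At $M=\mathrm{pt}$ it defines
$$\widehat{\rm reg}:K(A)\to\widehat{ku}(X):=ku^X\times_{DD^{\rm per}(X)}DD^-(X).$$
His isomorphism $G_d\cong\pi_d\widehat{ku}(X)$ comes from identifying the fibre of the Chern character with $\Sigma^{-1}ku\,\mathbb C/\mathbb Z$ in nonnegative degrees. This is the map (4) for the pullback $\widehat{ku}(X)$; call it $\kappa'$. By definition, $\widehat{\rm reg}=\kappa'\sigma_d$.

The two bottom presheaves in (6) are homotopy invariant. By (F1), both the left arrow and the homotopy filling (6) extend over $K^{\rm top}(C^\infty(M\times X))$, uniquely up to contractible choice. Thus (6) is the composite of (1) with a map of diagrams, whose value at a point is
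$$\big(K^{\rm top}(A)\to HP(A)\leftarrow HN(A)\big)\longrightarrow\big(ku^X\to DD^{\rm per}(X)\leftarrow DD^-(X)\big).$$
Its components are $\gamma$ and the maps of (F3).

The induced map $\Theta$ of pullbacks satisfies $\Theta\mu=\widehat{\rm reg}$. Naturality of (4) gives $\Theta\kappa=\kappa'$. Hence $\Theta$ is bijective on $\pi_d$, and $\Theta\mu=\Theta\kappa\sigma_d$ gives the claim. ∎

## 3. The index theorem

Let $H$ be a separable infinite-dimensional Hilbert space, and let $\mathcal L^d$ be the Schatten ideal. The Connes–Karoubi Banach algebra $\mathcal M=\mathcal M^{d-1}$ is defined as follows.

* For even $d$, it consists of the bounded operators on $H\oplus H$ whose off-diagonal entries lie in $\mathcal L^d$.
* For odd $d$, it consists of the pairs of bounded operators on $H$ whose difference lies in $\mathcal L^d$.

There is an index map on the spectrum $K^{\rm top}(\mathcal M)$. For even $d$, map the upper left entry to the Calkin algebra and apply the boundary map. For odd $d$, take the difference of the two representations. By [CK],
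$$K_d^{\rm top}(\mathcal M)=0,\qquad \operatorname{ind}:K^{\rm top}_{d+1}(\mathcal M)\xrightarrow{\ \cong\ }\mathbb Z.\tag{7}$$

Connes' cocycle is a linear map $\phi:HC_{d-1}(\mathcal M)\to\mathbb C$. As in [B, §3.5], it is normalized by
$$\phi\circ s\circ\operatorname{ch}=\operatorname{ind}\quad\text{on }K^{\rm top}_{d+1}(\mathcal M).\tag{8}$$
By (7), $\partial:K_d^{\rm rel}(\mathcal M)\to K_d(\mathcal M)$ is onto. The universal multiplicative character is defined by
$$\delta(\partial y)=\phi(\operatorname{ch}^{\rm rel}y)\bmod\mathbb Z.\tag{9}$$

A Fredholm module $F$ is classified by a continuous homomorphism $b_F:A\to\mathcal M$, and $\delta_F=\delta\circ b_{F*}$. The map of spectra $\operatorname{ind}\circ K^{\rm top}(b_F)$ is the Kasparov product with $[F]$, in its extension or quasihomomorphism description. With coefficients in $\mathbb C/\mathbb Z$, this says
$$\operatorname{ind}(b_{F*}z)=\langle z,[F]\rangle\qquad(z\in G_d).\tag{10}$$

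The next statement needs no commutativity or dimension hypothesis.

**Theorem 3.1.** *Let $B$ be a Fréchet algebra and $b:B\to\mathcal M$ a continuous homomorphism. Suppose $x\in K_d(B)$ and $z\in K^{\rm top}_{d+1}(B;\mathbb C/\mathbb Z)$ satisfy $\mu(x)=\kappa(z)$. Then*
$$\delta(b_*x)=\operatorname{ind}(b_*z).$$

*Proof.* By (3) and (7), the map $a$ induces an isomorphism
$$HC_{d-1}(\mathcal M)\big/\,s\operatorname{ch}\big(K^{\rm top}_{d+1}(\mathcal M)\big)\cong MK_d(\mathcal M).$$
By (8), $\phi$ descends to a map $\bar\phi:MK_d(\mathcal M)\to\mathbb C/\mathbb Z$. Equations (5) and (9) give $\delta=\bar\phi\mu$.

Let $g\in K^{\rm top}_{d+1}(\mathcal M)$ have index one. By (7) and the coefficient sequence, every element of $K^{\rm top}_{d+1}(\mathcal M;\mathbb C/\mathbb Z)$ is the reduction of $g\otimes\lambda$ for some $\lambda\in\mathbb C$. By (4) and (8),
$$\bar\phi\kappa(g\otimes\lambda\bmod\mathbb Z)=\phi(\lambda\,s\operatorname{ch}g)\bmod\mathbb Z=\lambda\bmod\mathbb Z.$$
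So $\bar\phi\kappa=\operatorname{ind}$ on the whole group. Naturality of $\mu$ and $\kappa$ now gives
$$\delta(b_*x)=\bar\phi(b_*\mu x)=\bar\phi(b_*\kappa z)=\bar\phi\kappa(b_*z)=\operatorname{ind}(b_*z).\qquad∎$$

**Proof of Theorem A.** By Proposition 2.2, Theorem 3.1 applies with $b=b_F$ and $z=\sigma_d(x)$. Conclude with (10). ∎

For $B=A$ and $d\le\dim X$, Lemma 2.1 shows that Theorem 3.1 still applies to every $x$ with $\operatorname{ch}^-(x)=0$.

## 4. Finite coefficients and torsion

We need the smooth analogue of the Fischer–Prasolov theorem for continuous functions [F, Pr]. A related comparison for étale cohomology of Banach algebras is in [Ao]. The analogue may be known to experts, and we deduce it from the theorems of Gabber and Suslin.

For closed $Z\subset X$, take colimits over the open neighbourhoods $U$ of $Z$ and put
$$\mathcal O(Z)=\operatorname{colim}C^\infty(U),\qquad \mathcal K(Z)=K(\mathcal O(Z)),\qquad ku(Z)=\operatorname{colim}ku^U.$$
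K-theory commutes with filtered colimits, so there is a natural map $\mathcal K(Z)\to ku(Z)$. Write $\mathbb K$ for nonconnective K-theory.

**Lemma 4.1.** *For closed $Z_1,Z_2\subset X$, consider the square of restrictions formed by $Z_1\cup Z_2$, $Z_1$, $Z_2$ and $Z_1\cap Z_2$. It is cartesian for $ku(-)$ and for $\mathbb K(\mathcal O(-))$. For $\mathcal K$, its total fibre is concentrated in degree $-2$.*

*Proof.* For $ku$, take the colimit of the Mayer–Vietoris squares of neighbourhoods $U_i\supset Z_i$. The sets $U_1\cup U_2$ and $U_1\cap U_2$ are cofinal among the neighbourhoods of the union and the intersection.

Let $I_Z\subset A$ be the ideal of functions vanishing near $Z$, and let $S_Z$ be the set of functions with no zero on $Z$. Cutoff functions give
$$\mathcal O(Z)=A/I_Z=S_Z^{-1}A,\qquad I_{Z_1}+I_{Z_2}=I_{Z_1\cap Z_2}.$$
Put $R=\mathcal O(Z_1\cup Z_2)$. Inverting $S_{Z_i}$ in $R$ gives $\mathcal O(Z_i)$, and inverting both sets gives $\mathcal O(Z_1\cap Z_2)$.

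For $f_i\in S_{Z_i}$, the function $f_1\bar f_1+f_2\bar f_2$ is a unit of $R$. So the principal open sets of $f_1$ and $f_2$ cover $\operatorname{Spec}R$. Zariski descent [TT, Theorem 8.1] gives a cartesian square for $\mathbb K$. Take its filtered colimit over $(f_1,f_2)$.

Finally, the connective cover is a right adjoint. Hence $\mathcal K(Z_1\cup Z_2)$ is the connective cover of the pullback of the other three spectra. That pullback has no homotopy below degree $-1$. ∎

**Proposition 4.2.** *All homotopy groups of $K^{\rm rel}(A)$ are $\mathbb Q$-vector spaces.*

*Proof.* Fix $m\ge1$ and put $\Phi(Z)=\operatorname{fib}(\mathcal K(Z)\to ku(Z))/m$.

For $x\in X$, the local ring $\mathcal O(\{x\})$ has residue field $\mathbb C$. It is henselian, by the implicit function theorem. Gabber's theorem [G] and Suslin's theorem [S] give, respectively, the equivalences
$$K(\mathcal O(\{x\}))/m\simeq K(\mathbb C)/m\simeq ku/m.$$
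Thus $\Phi(\{x\})=0$. By the colimit definitions, every class in $\pi_k\Phi(Z)$ therefore vanishes on some closed neighbourhood in $Z$ of each point of $Z$.

By Lemma 4.1, the total fibre of a Mayer–Vietoris square for $\Phi$ has homotopy only in negative degrees. Consequently, for $k\ge0$, the sequence
$$\pi_{k+1}\Phi(Z_1\cap Z_2)\to\pi_k\big(\Phi(Z_1)\times_{\Phi(Z_1\cap Z_2)}\Phi(Z_2)\big)\to\pi_k\Phi(Z_1)\oplus\pi_k\Phi(Z_2)\tag{11}$$
is exact and $\pi_k\Phi(Z_1\cup Z_2)$ injects into its middle term.

Triangulate $X$. We claim that $\pi_k\Phi(Z)=0$ for all $k\ge0$ and all subcomplexes $Z$ of iterated barycentric subdivisions. We use induction on $\dim Z$, starting with $Z=\emptyset$.

Given $u\in\pi_k\Phi(Z)$, subdivide until $u$ vanishes on every closed simplex. Add the maximal simplices one at a time. Each meets the union of the earlier ones in a subcomplex of dimension less than $\dim Z$. By induction, the first term of (11) vanishes at every step. Hence $u=0$, which proves the claim.

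Taking $Z=X$ and using (F2), we see that $K(A)/m\to K^{\rm top}(A)/m$ is bijective on $\pi_k$ for $k\ge1$. It is also bijective on $\pi_0$, since $K_0(A)=K_0^{\rm top}(A)$. Both spectra are connective, so $K^{\rm rel}(A)/m=0$ for every $m$. ∎

**Proof of Theorem B(1).** Let $J$ be the fibre of $\mu:K(A)\to MK(A)$. It is also the fibre of $K^{\rm rel}(A)\to\Sigma HC(A)$. By Proposition 4.2, its homotopy groups are $\mathbb Q$-vector spaces. Proposition 2.2, in degrees $d$ and $d+1$, gives an exact sequence
$$G_{d+1}\to\pi_dJ\to K_d(A)\xrightarrow{\sigma_d}G_d\to\pi_{d-1}J.$$

The groups $KU^*(X)$ are finitely generated, so each $G_k$ has a divisible subgroup of finite index. The image of such a group in a $\mathbb Q$-vector space is a subspace. Hence $\ker\sigma_d$ and $\operatorname{coker}\sigma_d$ are $\mathbb Q$-vector spaces.

By the snake lemma, a homomorphism with uniquely divisible kernel and cokernel is bijective on $m$-torsion for every $m$. Finally, $(G_d)_{\rm tors}=KU^{-d-1}(X;\mathbb Q/\mathbb Z)$, because $\mathbb C/\mathbb Z\cong\mathbb Q/\mathbb Z\oplus\mathbb C/\mathbb Q$. ∎

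## 5. Rigidity

Deducing countability from rigidity is a classical idea for secondary classes, going back to Cheeger–Simons, Bloch and Beilinson. Here a K-class is pulled back along a smooth map from $X$ to a possibly singular variety. It is not clear that nearby maps are smoothly homotopic inside that variety. We therefore extend the relevant part of the regulator to Lipschitz functions.

### 5.1 Removing the top weight

For $W$ as in (F3), let $Q(W)$ be $\pi_d$ of the pullback of
$$K^{\rm top}(W^0)\longrightarrow\prod_{p<d}W[2p]\longleftarrow\prod_{p<d}W^{\ge p}[2p].$$
There is a natural composite $q:K_d(W^0)\to MK_d(W^0)\to Q(W)$.

For $p<d$ we have $2p-d-1\le p-2$. Hence $H^{2p-d-1}(W)\to H^{2p-d-1}(W^{<p})$ is bijective, and $H^{2p-d}(W)\to H^{2p-d}(W^{<p})$ is injective. So (3) gives a natural exact sequence
$$K^{\rm top}_{d+1}(W^0)\to\bigoplus_{k\ge1}H^{d-1-2k}(W)\to Q(W)\to K_d^{\rm top}(W^0)\to\bigoplus_{k\ge1}H^{d-2k}(W).\tag{12}$$

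For $d>\dim X$, we claim that
$$\ker\big(G_d\xrightarrow{\kappa} MK_d(A)\to Q(\Omega(X))\big)=T.\tag{13}$$
Clearly $T$ lies in the kernel. Conversely, an element of the kernel has zero image in $K_d^{\rm top}(A)$. It is therefore the reduction of some
$$w\in KU^{-d-1}(X)\otimes\mathbb C=\bigoplus_{k\ge0}H^{d-1-2k}(X;\mathbb C).$$
By (12), we can subtract the Chern character of an integral class to remove all components of $w$ with $k\ge1$. This proves (13).

### 5.2 Lipschitz homotopies

Let $R=\mathbb Z[t_1,\dots,t_n]/I$, and let $V\subset\mathbb C^n$ be the zero set of $I$. A smooth map $f:X\to V$ is the same as a unital homomorphism $f^*:R\to A$. Here smoothness and the Lipschitz condition refer to the ambient space $\mathbb C^n$.

**Lemma 5.1.** *If smooth maps $f_0,f_1:X\to V$ are Lipschitz homotopic in $V$, then $q(f_0^*\xi)=q(f_1^*\xi)$ in $Q(\Omega(X))$ for every $\xi\in K_d(R)$.*

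*Proof.* Let $W$ be the space of $L^\infty$ forms on $X$ whose distributional differential is also $L^\infty$. These are Whitney's flat forms. They form a commutative differential graded Banach algebra; the Leibniz rule follows by mollification. We have $W^0=\operatorname{Lip}(X)$.

Both $A$ and $W^0$ are dense and inverse-closed in $C(X)$, so they have the same topological K-theory. The map $H^*(\Omega(X))\to H^*(W)$ is injective, since its composite with the map to the cohomology of currents is bijective. By (12),
$$Q(\Omega(X))\to Q(W)\quad\text{is injective}.\tag{14}$$

Let $\widetilde W$ consist of the flat forms on $X\times\mathbb R$ that are pulled back from $W$ on each of the regions $t<0$ and $t>1$. Then $\widetilde W^0=\operatorname{Lip}(X\times[0,1])$. The two ends give homomorphisms $e_0,e_1:\widetilde W\to W$. Both are left inverse to the pullback $p^*:W\to\widetilde W$.

Put $h\omega=\int_0^t\iota_{\partial_s}\omega\,\mathrm ds$. Apply Cartan's formula to the current $\omega-p^*e_0\omega$, which vanishes for $t<0$, and integrate in $t$. This gives
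$$\mathrm dh\omega+h\,\mathrm d\omega=\omega-p^*e_0\omega.$$
It follows that $h$ preserves $\widetilde W$ and that $p^*$ is a quasi-isomorphism. The map $p^*$ is also an isomorphism on topological K-theory, because $\widetilde W^0$ is dense and inverse-closed in $C(X\times[0,1])$. By (12), $Q(p^*)$ is bijective. Hence $Q(e_0)=Q(e_1)$.

A Lipschitz homotopy gives a homomorphism $R\to\widetilde W^0$ whose composites with $e_0,e_1$ are $f_0^*,f_1^*$. The two classes therefore agree in $Q(W)$, and (14) finishes the proof. ∎

**Lemma 5.2.** *There are only countably many Lipschitz homotopy classes of Lipschitz maps $X\to V$.*

*Proof.* We use Valette's Lipschitz conic structure theorem [V, Theorem 3.4.1]. It gives, for each $v\in V$ and all small $\varepsilon>0$, a Lipschitz deformation retraction of $V\cap\overline B(v,\varepsilon)$ onto $v$. By coning, every Lipschitz map from a sphere into such a set extends to a Lipschitz map from the disc into that set.

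Fix a Lipschitz map $f_0:X\to V$. By compactness, for each $\varepsilon>0$ there is $\lambda(\varepsilon)\in(0,\varepsilon]$ with the following property. Every subset of $V$ that meets $f_0(X)$ and has diameter less than $\lambda(\varepsilon)$ lies in one of these contractible sets, of diameter less than $\varepsilon$.

Put $\varepsilon_{\dim X}=1$ and $\varepsilon_{k-1}=\lambda(\varepsilon_k)/3$ for $k=\dim X,\dots,0$. Let $f_1$ be Lipschitz with $\sup|f_1-f_0|<\varepsilon_{-1}$. Choose a smooth triangulation of $X$ such that $f_0(\tau)$ has diameter less than $\varepsilon_{-1}$ for every simplex $\tau$.

By induction on $k=\dim\tau$, we construct a Lipschitz homotopy on $\tau\times[0,1]$ whose image has diameter less than $\varepsilon_k$. The map is already defined on the boundary of this prism. Its image there lies within $\varepsilon_{k-1}$ of $f_0(\tau)$, so has diameter less than $3\varepsilon_{k-1}=\lambda(\varepsilon_k)$. The prism is bi-Lipschitz to a disc, so the required extension exists. The finitely many pieces glue to a Lipschitz homotopy.

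Thus the homotopy classes are open in the uniform topology. The space of Lipschitz maps is separable in that topology, so there are countably many classes. ∎

### 5.3 Completion of Theorem B

**Proof of B(2).** If $\dim X<d-1$, then $T=0$. If $\dim X=d-1$, Bunke's calculation [B, §2.6] gives
$$\sigma_d\{e^{f_1},\dots,e^{f_d}\}=\big[(2\pi i)^{-d}f_1\,\mathrm df_2\wedge\dots\wedge\mathrm df_d\big]\in T.\tag{15}$$
Every $(d-1)$-form is a finite sum of forms of this kind. So $T\subset\operatorname{im}\sigma_d$.

K-theory commutes with filtered colimits. Hence every element of $K_d(A)$ has the form $f^*\xi$, with $R$, $\xi$, $f$ as in §5.2. There are countably many presentations $R$, and each group $K_d(R)$ is countable. By Lemmas 5.1 and 5.2, each pair $(R,\xi)$ contributes countably many values $q(f^*\xi)$. So $q$ has countable image. By (13) and Proposition 2.2, that image is $\operatorname{im}(\sigma_d)/T$. ∎

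**Proof of B(3).** If the stated cohomology groups vanish, then $T$ has finite index in $G_d$. The cokernel is then a finite $\mathbb Q$-vector space, so it is zero. Otherwise $G_d/T$ has cardinality $2^{\aleph_0}$, and by B(2) so does the cokernel.

For $d=1$, the manifold is finite and $\sigma_1$ is the normalized logarithm, which is injective.

Let $d\ge2$. The group $K_d(\mathbb C)$ has cardinality $2^{\aleph_0}$, since the Dennis trace to $\Omega^d_{\mathbb C/\mathbb Q}$ separates symbols formed from distinct $d$-element subsets of a transcendence basis. Its image under $\sigma_d$ is countable, by B(2) for a point. It is a direct summand of $K_d(A)$, and $|K_d(A)|\le|A|=2^{\aleph_0}$. Hence $|\ker\sigma_d|=2^{\aleph_0}$.

An uncountable $\mathbb Q$-vector space has dimension equal to its cardinality, which gives both dimension statements. ∎

## 6. The image in topological K-theory

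We prove Theorem D. By (1) and (2), the Chern character of a class from $K_d(A)$ lies in $H^{\ge d}$.

The cokernel of $K_d(A)\to KU^{-d}(X)$ embeds in $K^{\rm rel}_{d-1}(A)$. It is therefore torsion-free, by Proposition 4.2. Since the Chern character is rationally injective, it remains to prove the following.

> Let $j\ge d$ with $j\equiv d\pmod 2$, and let $\alpha\in H^j(X;\mathbb Q)$. Then $m\alpha$ is the Chern character of a class from $K_d(A)$ for some integer $m\neq0$.

**Step 1: the sphere $S^j$.** Let $Y=\prod Y_i$ be a product of $d$ circles and $(j-d)/2$ two-spheres. Choose a closed disc $N_i$ around a base point in each factor. Define classes $\eta_i$ as follows.

* On a circle, take the $K_1$-class of a unit of winding number one that equals $1$ near $N_i$.
* On a two-sphere, take the reduced $K_0$-class of the Hopf bundle.

The product $\eta\in K_d(C^\infty(Y))$ has nonzero topological image, since the comparison map is multiplicative.

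We claim that $\eta$ vanishes on $N=\bigcup_i\operatorname{pr}_i^{-1}(N_i)$. It suffices to show that $u|_{Z_1}=0$ and $v|_{Z_2}=0$ imply $uv|_{Z_1\cup Z_2}=0$. The class $u$ lifts to the relative $\mathbb K$-theory of $(Z_1\cup Z_2,Z_1)$. By Lemma 4.1, this is isomorphic as a module to the relative theory of $(Z_2,Z_1\cap Z_2)$. On the latter, $v$ acts as zero. This proves the claim.

The closure $C$ of $Y\setminus N$ is a product of discs in $\prod(Y_i\setminus\mathrm{pt})=\mathbb R^j\subset S^j$. By Lemma 4.1, the pairs
$$(Y,N),\qquad(C,\partial C),\qquad(S^j,S^j\setminus\operatorname{int}C)$$
have the same relative groups in degree $d$, compatibly for $\mathcal K$ and $ku$.

Lift $\eta$ to the first relative group and transport it to the third. The topological image of the lift is nonzero in $ku^{-d}(C,\partial C)\cong\widetilde{KU}^{-d}(S^j)\cong\mathbb Z$. We obtain a class $\theta\in K_d(C^\infty(S^j))$ whose topological image is a nonzero reduced class.

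**Step 2: odd $j$.** By Serre's theorem, a nonzero multiple of $\alpha$ is the pullback of the generator under a map $X\to S^j$. Choose this map smooth and pull back $\theta$.

**Step 3: even $j$.** We replace the map to $S^j$ by a matrix-valued homomorphism. This is a smooth version of Segal's configuration-space model for connective K-theory [Se].

Stable cohomotopy and cohomology agree rationally. By the Pontryagin–Thom construction, a nonzero multiple $m\alpha$ is the Gysin class of a map $i:M\to X$. Here $M$ is closed, $\dim M=\dim X-j$, and the stable normal bundle of $i$ is framed. Since $j\ge1$, the framing destabilizes to an isomorphism $TM\oplus\mathbb R^j\cong i^*TX$. By Hirsch's theorem [H], we may take $i$ to be an immersion with this normal framing.

Extend $i$ to a local diffeomorphism $e:U=M\times\mathbb R^j\to X$. Let $g:U\to S^j$ be induced by a smooth degree one collapse map of $\mathbb R^j$, equal to $\infty$ outside a compact set $C_0\subset U$. Then
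$$[e_*g^*\mathrm{vol}]=m\alpha,\tag{16}$$
where $\mathrm{vol}$ has integral one and $e_*$ sums over sheets.

Choose a compact neighbourhood $C_1$ of $C_0$. Choose a smooth map $v=(\chi_1,\dots,\chi_\ell):U\to\mathbb R^\ell$ with $|v|=1$ near $C_1$, such that $e$ is injective on the support of each $\chi_k$. For distinct points $y,y'$ in one fibre of $e$, the vectors $v(y)$ and $v(y')$ are orthogonal. Define
$$\Psi(f)(x)=f(\infty)\,1+\sum_{y\in C_0\cap e^{-1}(x)}\big(f(g(y))-f(\infty)\big)\,v(y)v(y)^*.$$
Near a point $x_0$, this is the sum over the finitely many local inverse branches $y_1,\dots,y_r$ of $e$ through $C_0\cap e^{-1}(x_0)$. The vectors $v(y_k(x))$ are smooth and orthonormal. So $\Psi:C^\infty(S^j)\to M_\ell(A)$ is a continuous unital homomorphism.

There is a unitary connection $\nabla$ on $X\times\mathbb C^\ell$ with $(e^*\nabla)v=0$ on $C_1$. Locally, declare the finitely many orthonormal branches of $v$ to be parallel. Then glue with a partition of unity.

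Let $P$ be a smooth projection over $S^j$ such that $[P]-[P(\infty)]$ is the Bott class. Compress $\nabla$ by $\Psi(P)$. Locally, the result is the direct sum of the pullbacks by $g\circ y_k$ of the Grassmann connection of $P$, together with $\operatorname{rk}P$ copies of $\nabla$ on the orthogonal complement of the $v(y_k)$. The same holds for $P(\infty)$. Subtracting Chern character forms gives
$$\operatorname{ch}\Psi(P)-\operatorname{ch}\Psi(P(\infty))=e_*g^*(\operatorname{ch}P-\operatorname{rk}P).$$
By (16), this form represents $m\alpha$. By Morita invariance and naturality of Bott periodicity, the Chern character of $\Psi_*\theta\in K_d(A)$ is a nonzero multiple of $\alpha$. This proves Theorem D. ∎

## 7. Consequences and examples

**Proof of Corollary C.** By the universal coefficient theorem, the pairing identifies $G_d$ with $\operatorname{Hom}(KU_{d-1}(X),\mathbb C/\mathbb Z)$.

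(1) Equal classes give equal characters by Theorem A. Suppose $[F]\ne[F']$. Since $KU_{d-1}(X)$ is finitely generated, some character of finite order separates the two classes. By Theorem B(1), this character is $\sigma_d(x)$ for a torsion class $x$. Then $\delta_F(x)\ne\delta_{F'}(x)$.

(2) Every K-homology class of $X$ is represented by an elliptic pseudodifferential operator of order zero, self-adjoint in the odd case [BD]. Its commutators with smooth functions have order $-1$, so they lie in $\mathcal L^d$ for $d>\dim X$. Thus the classes $[F]$ exhaust $KU_{d-1}(X)$, and Theorem A gives the claim.

(3) On $T$, pairing with $[F]$ is the reduction mod $\mathbb Z$ of the linear form $\langle-,\operatorname{ch}[F]\rangle$ on $H^{d-1}(X;\mathbb C)$. It is surjective if this form is nonzero, and zero otherwise. Apply Theorems A and B(2). ∎

**Topologically nontrivial classes carry new information.** Take $X=\mathbb{RP}^3$ and $d=4$. Let $D$ be a spin Dirac operator, and let $D_L$ be its twist by the nontrivial flat complex line bundle $L$.

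The class $[L]-1\in KU^0(X)$ has order two. By Theorem D, $K_4(A)$ contains a topologically nontrivial class. This answers Bunke's question.

By Poincaré duality, $[D_L]-[D]$ also has order two. Topologically trivial classes map under $\sigma_4$ into the divisible subgroup of $G_4$, which pairs trivially with torsion. So $\delta_D$ and $\delta_{D_L}$ agree on every class covered by Bunke's theorem. By Corollary C(1), they are nevertheless different characters.

**The range $d>\dim X$ is sharp.** Suppose $1\le d\le\dim X$. Take a small sphere $S^{d-1}\subset X$ with the spin structure induced from the disc it bounds. Its Dirac operator defines a $d$-summable module $F$ over $A$ with $[F]=0$.

Smooth functions on the sphere extend to $X$. Theorem A on the sphere and (15) therefore show that $\delta_F$ is surjective. Hence, for $d\le\dim X$, no formula depending on $F$ only through $[F]$ can compute $\delta_F$.
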